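\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Hilbert-Kunz density function: an elementary proof]
{An elementary existence proof for the Hilbert-Kunz density function
of a graded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Trivedi and Watanabe that the
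Hilbert-Kunz density function exists for finitely generated graded modules
over an $\N$-graded domain. The proof applies one elementary length estimate
to the $p$ summands into which the grading splits the Frobenius pushforward
of the ring. It uses no sheaves, divisors or cohomology, and the only theorem
it quotes is Noether normalization. It also shows that the density function
is Lipschitz and that the approximating functions converge to it at the rate
$O(1/q)$.
\end{abstract}

\maketitle

\section{Introduction}

Following [TW], call $(R,I)$ a {\em graded pair} when
$R=\bigoplus_{m\geq 0}R_m$ is a graded domain, finitely generated over a
perfect field $k=R_0$ of characteristic $p>0$, with $d=\dim R\geq 2$, and
$I$ is a homogeneous ideal with $\ell(R/I)<\infty$. The grading need not be
standard. The purpose of this paper is to construct the Hilbert-Kunz (HK)
density function of such a pair by an elementary argument.

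For a finitely generated graded $R$-module $M$, Monsky [M] proved that the
HK multiplicity
$$e_{HK}(M,I)=\lim_{n\to\infty}\frac{\ell(M/I^{[q]}M)}{q^d},\qquad q=p^n,$$
exists. The density function, which is due to Trivedi [T], records how this
length is distributed among the degrees. One rescales the Hilbert function of
$M/I^{[q]}M$ to a step function $f_n(M)$ and interpolates linearly to get a
function $g_n(M)$ (see Definition~\ref{d1}). Trivedi showed that these
functions converge when the grading is standard. For arbitrary graded pairs
the result is the following theorem of Trivedi and Watanabe
[TW, Theorem~1.1], which we prove again here.

\begin{thm}[Main Theorem]\label{t1}
Let $(R,I)$ be a graded pair and let $M$ be a finitely generated $\Z$-graded
$R$-module. The functions $g_n(M):[0,\infty)\to[0,\infty)$ are continuous and
piecewise linear, and they vanish outside a common compact interval. Moreover
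\begin{enumerate}
\item they converge uniformly, and
\item their limit $f_{M,I}$ is continuous, has compact support and satisfies
$$(a)\quad f_{M,I}=(\rank M)\,f_{R,I},\qquad\quad
(b)\quad e_{HK}(M,I)=\int_0^\infty f_{M,I}(x)\,dx.$$
\end{enumerate}
\end{thm}

The earlier proofs are geometric. In [T] the lengths are estimated through
the cohomology of Frobenius pullbacks of a syzygy bundle on $X=\Proj R$. For a
general grading there is no such bundle. So in [TW] one passes to the
normalization of $R$ and writes it, by Demazure's theorem [D], as the section
ring of a $\mathbb Q$-divisor. The main work [TW, Lemmas 5.1--5.5] is then to
compare the cohomologies of a two-parameter family of syzygy sheaves, which
need not be locally free. Finally the convergence is carried from the
normalization to $R$, and from $R$ to $M$.

We know of no other proof of the full statement. Mukhopadhyay [Mu] proves, for
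any grading, the convergence of what are essentially the Fourier transforms of
the $f_n(M)$; this does not by itself give pointwise convergence. Meng and
Mukhopadhyay [MM] use a convexity argument to construct density functions for
local rings, outside a countable set; their graded results concern standard
gradings.

\medskip

Our proof is as follows. After regrading, $R_m\neq 0$ for all $m\gg 0$. The
one estimate needed (the Main Lemma~\ref{ML}) is that, uniformly on
$[0,\infty)$,
\begin{equation}\label{e0}
f_n(M)=(\rank M)\,f_n(R)+O(1/q).
\end{equation}
This compares two modules at the same level $n$. But level $n+1$ for the ring
is level $n$ for suitable modules. Indeed, let $R$ act on
$F_j=\bigoplus_m R_{pm+j}$, $0\leq j<p$, through the Frobenius map. Then $F_j$
has rank $p^{d-1}$, and at each point $f_{n+1}(R)$ is {\em equal} to one of
the $p$ functions $p^{1-d}f_n(F_j)$. Thus (\ref{e0}) for the $F_j$ gives
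$f_{n+1}(R)=f_n(R)+O(1/q)$, and hence convergence. In the same way (\ref{e0})
for the shift $R(1)$ gives continuity, and (\ref{e0}) for $M$ gives the rank
formula.

The ingredients are known. Comparing the Frobenius pushforward with a free
module and summing a geometric series is Monsky's method for the total length
[M] (see also [Hu] and [PT]), and [T] and [TW] use a sheaf version of it.
Splitting the pushforward by degrees modulo $p$ is a standard device (see
[SV]), and the corresponding fractional grading appears in [Mu]. The two steps
in our proof of (\ref{e0}) are versions of the reduction steps in Section~4 of
[TW], namely Lemma~4.2 and the Claim after it. There they serve to transfer a
convergence that has already been proved geometrically. What we add is the
observation that, applied to the $F_j$, they {\em produce} the convergence.
This makes Sections~3 and~5 of [TW] unnecessary, together with Demazure's
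theorem and the passage to a normal ring. No result of [M], [T] or [TW] is
assumed below.

The same argument gives a quantitative statement.

\begin{cor}\label{c1}
In Theorem~\ref{t1} there is a constant $C$ such that, for all $n$ and all
$x,y\geq 0$,
$$|g_n(M)(x)-f_{M,I}(x)|\leq C/q\quad\mbox{and}\quad
|f_{M,I}(x)-f_{M,I}(y)|\leq C|x-y|.$$
\end{cor}

The rate $1/q$ is also implicit in the estimates of [T] and [TW].
Example~\ref{ex1} shows that it cannot be improved.

\section{Preliminaries}

\begin{notations}
We fix a graded pair $(R,I)$ and homogeneous generators $b_1,\ldots,b_s$ of
$I$, of degrees $d_1,\ldots,d_s\geq 0$. Always $q=p^n$, so that
$I^{[q]}=(b_1^q,\ldots,b_s^q)$. A {\em graded module} is a finitely generated
$\Z$-graded $R$-module, and $M(a)_m=M_{a+m}$. We write $\ell$ for $\dim_k$ and
$\|\cdot\|$ for the supremum norm on $[0,\infty)$. Constants, including those
implied by $O(\cdot)$, may depend on $(R,I)$ and on the modules involved, but
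never on $n$, $m$ or $x$.
\end{notations}

\begin{defn}[{[TW, Definition 2.2]}]\label{d1}
Put $n_0=\gcd\{m\mid R_m\neq 0\}$. For a graded module $M$ and $x\geq 0$, set
$t=xq-\lfloor xq\rfloor$ and
\begin{align*}
f_n(M)(x)&=\frac{1}{q^{d-1}}\sum_{i=0}^{n_0-1}
\ell(M/I^{[q]}M)_{\lfloor xq\rfloor n_0+i},\\
g_n(M)(x)&=(1-t)\,f_n(M)(x)+t\,f_n(M)(x+1/q).
\end{align*}
Thus $g_n(M)$ is the continuous function which agrees with $f_n(M)$ at the
points $m/q$ and is linear between consecutive ones.
\end{defn}

Declare $R_{mn_0}$ and $M_{mn_0}\oplus\cdots\oplus M_{mn_0+n_0-1}$ to be the
components of degree $m$ of $R$ and $M$. For these new gradings the gcd is
$1$, while $f_n(M)$, $g_n(M)$, $\rank M$ and $\ell(M/I^{[q]}M)$ are unchanged.
So {\em we assume from now on that $n_0=1$}, and then
$$f_n(M)(x)=q^{1-d}\,\ell(M/I^{[q]}M)_{\lfloor xq\rfloor}.$$
As $R$ is a domain, the set $\{m\mid R_m\neq 0\}$ is closed under addition.
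Its gcd is $1$, and therefore
\begin{equation}\label{e1}
R_m\neq 0\quad\mbox{for all}\quad m\gg 0.
\end{equation}

We use Noether normalization in its graded form [BH, Theorem 1.5.17]: a
finitely generated $\N$-graded $k$-algebra of dimension $e$, with $k$ as its
component of degree $0$, is a finite module over a polynomial subring
$k[y_1,\ldots,y_e]$ whose variables are homogeneous of positive degree. The
next three facts are standard; we include their proofs.

\begin{lemma}\label{l1}
\begin{enumerate}
\item For a graded module $M$ there is $c\geq 1$ such that
$(M/I^{[q]}M)_m=0$ for all $q$ and all $m\geq cq$. Hence every $f_n(M)$ and
$g_n(M)$ vanishes on $[c,\infty)$.
\item For a graded torsion module $Q$ there is $C_Q$ such that
$\ell(Q_m)\leq C_Q\,z^{d-2}$ whenever $z\geq 1$ and $m\leq z$.
\item $R$ is a finite module of rank $p^d$ over its subring
$R^p=\{b^p\mid b\in R\}$.
\end{enumerate}
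\end{lemma}

\begin{proof}
(1) Write $R=k[h_1,\ldots,h_\mu]$ with the $h_i$ homogeneous of positive
degree, and choose $l\geq 1$ with $h_i^l\in I$ for all $i$. Then $M/I^{[q]}M$
is spanned by the elements $h_1^{\alpha_1}\cdots h_\mu^{\alpha_\mu}u$, where
all $\alpha_i<lq$ and $u$ lies in a fixed finite set of homogeneous generators
of $M$. Their degrees are $O(q)$.

(2) We may assume $Q\neq 0$. Since $\dim R/\Ann Q\leq d-1$, the module $Q$ is
finite and graded over a polynomial ring $B$ in $d-1\geq 1$ variables of
positive degree (some of which may act as zero). So $Q$ is a quotient of a
finite sum of shifts of $B$. A monomial of degree $m\geq 0$ in $B$ is
determined by its first $d-2$ exponents. Hence $\ell(B_m)\leq (m+1)^{d-2}$,
and the bound follows.

(3) Let $A=k[y_1,\ldots,y_d]\subseteq R$ be a Noether normalization. As $k$ is
perfect, $A$ is free of rank $p^d$ over $A^p$. So $R$ is finite over $A^p$,
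hence over $R^p$, and
$$\rank_{R^p}R\cdot\rank_{A^p}R^p=\rank_{A^p}R=p^d\rank_AR.$$
The Frobenius isomorphism $R\to R^p$ shows that $\rank_{A^p}R^p=\rank_AR$.
\end{proof}

\section{The HK density function of the ring}

Here we show that the functions $f_n(R)$ converge. We use the following
estimate, whose proof is given in Section~5 and depends only on Section~2.

\begin{lemma}[Main Lemma]\label{ML}
For every graded module $M$,
$$\|f_n(M)-(\rank M)\,f_n(R)\|=O(1/q).$$
\end{lemma}

\begin{defn}
For $0\leq j<p$, let $F_j=\bigoplus_m R_{pm+j}$, where $R_{pm+j}$ is placed in
degree $m$ and $b\in R$ acts as multiplication by $b^p$. The action respects
the grading, since $b^pR_{pm+j}\subseteq R_{p(m+e)+j}$ for $b\in R_e$.
\end{defn}

\begin{lemma}\label{l2}
Each $F_j$ is finitely generated of rank $p^{d-1}$, and
$$\ell(F_j/I^{[q]}F_j)_m=\ell(R/I^{[pq]})_{pm+j}
\quad\mbox{for all $m$ and $q$}.$$
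\end{lemma}

\begin{proof}
By Lemma~\ref{l1}(3), the module $F_0\oplus\cdots\oplus F_{p-1}$ is finitely
generated of rank $p^d$. Given $j$ and $j'$, there is by (\ref{e1}) a nonzero
homogeneous element of $R$ whose degree is congruent to $j'-j$ modulo $p$.
Ordinary multiplication by this element is an injective $R$-linear map
$F_j\to F_{j'}$. So the $p$ summands have the same rank, which must be
$p^{d-1}$.

The component of degree $m$ of $I^{[q]}F_j$ is
$$\sum_{i=1}^s b_i^{pq}\,R_{p(m-qd_i)+j}=(I^{[pq]})_{pm+j}.$$
This gives the equality of lengths, because $k$ is perfect, so that letting it
act through Frobenius does not change the dimension of a vector space.
\end{proof}

\begin{prop}\label{p1}
There is a function $f:[0,\infty)\to[0,\infty)$ such that
$\|f_n(R)-f\|=O(1/q)$.
\end{prop}

\begin{proof}
Given $x\geq 0$ and $n$, write $\lfloor xpq\rfloor=p\lfloor xq\rfloor+j$. Then
$0\leq j<p$, and by Lemma~\ref{l2}
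$$f_{n+1}(R)(x)=(pq)^{1-d}\,\ell(R/I^{[pq]})_{p\lfloor xq\rfloor+j}
=p^{1-d}f_n(F_j)(x).$$
The Main Lemma, applied to the $p$ modules $F_j$ of rank $p^{d-1}$, now gives
$$\|f_{n+1}(R)-f_n(R)\|\leq\max_{0\leq j<p}\|p^{1-d}f_n(F_j)-f_n(R)\|
\leq C/p^n$$
for some constant $C$. Summing the geometric series, we see that
$\{f_n(R)\}_n$ has a uniform limit $f$, and that $\|f_n(R)-f\|\leq 2C/p^n$.
\end{proof}

\section{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{t1}]
The first assertion follows from Definition~\ref{d1} and Lemma~\ref{l1}(1).
Let $r=\rank M$. The shift $M(1)$ also has rank $r$, so the Main Lemma and
Proposition~\ref{p1} give
\begin{equation}\label{e2}
\|f_n(M)-rf\|=O(1/q)\quad\mbox{and}\quad\|f_n(M(1))-rf\|=O(1/q).
\end{equation}
Now $f_n(M)(x+1/q)=f_n(M(1))(x)$. Hence $g_n(M)(x)$ is a convex combination of
$f_n(M)(x)$ and $f_n(M(1))(x)$, and therefore
\begin{equation}\label{e3}
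\|g_n(M)-rf\|=O(1/q).
\end{equation}
This proves (1), with $f_{M,I}=rf$. The case $M=R$ shows that $f=f_{R,I}$,
which gives (2)(a). As a uniform limit of continuous functions supported in
one interval $[0,c]$, the function $f_{M,I}$ is continuous and supported in
$[0,c]$.

Finally,
$$\int_0^c f_n(M)(x)\,dx=\frac{1}{q^d}\sum_{m\geq 0}\ell(M/I^{[q]}M)_m
=\frac{\ell(M/I^{[q]}M)}{q^d}+O(1/q^d),$$
since the negative degrees contribute at most $\sum_{m<0}\ell(M_m)<\infty$ to
the length. By (\ref{e2}) the left side tends to $\int_0^\infty f_{M,I}(x)\,dx$.
So the limit defining $e_{HK}(M,I)$ exists and (2)(b) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
The first inequality is (\ref{e3}). The slopes of $g_n(M)$ are values of the
function $q\,[f_n(M(1))-f_n(M)]$, which by (\ref{e2}) is bounded independently
of $n$. So the $g_n(M)$ have a common Lipschitz constant, and this is also a
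Lipschitz constant for their limit.
\end{proof}

\section{Proof of the Main Lemma}

We first compare a module with a submodule of the same rank.

\medskip

\noindent{\bf Claim.}\quad {\em If $N\subseteq M$ are graded modules and
$Q=M/N$ is torsion, then $\|f_n(M)-f_n(N)\|=O(1/q)$.}

\begin{proof}[Proof of the claim]
Computing $\ell(M/I^{[q]}N)_m$ in two ways gives
\begin{equation}\label{e4}
\ell(M/I^{[q]}M)_m-\ell(N/I^{[q]}N)_m=\ell(Q_m)-\ell(I^{[q]}M/I^{[q]}N)_m.
\end{equation}
By Lemma~\ref{l1}(1) there is $c\geq 1$ such that the left side is zero for
$m\geq cq$. Suppose $m<cq$. The map
$$\bigoplus_{i=1}^s Q_{m-qd_i}\longto (I^{[q]}M/I^{[q]}N)_m,\qquad
(u_i+N)_i\longmapsto\sum_i b_i^qu_i+I^{[q]}N,$$
is well defined and surjective. So, by Lemma~\ref{l1}(2) with $z=cq$, both
lengths on the right of (\ref{e4}) lie between $0$ and $s\,C_Q(cq)^{d-2}$.
Dividing by $q^{d-1}$, we get $\|f_n(M)-f_n(N)\|\leq s\,C_Q\,c^{d-2}/q$.
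\end{proof}

\begin{proof}[Proof of Lemma~\ref{ML}]
Let $r=\rank M$. A homogeneous generating set of $M$ contains $r$ elements
$u_1,\ldots,u_r$ which are linearly independent over $R$. By (\ref{e1}) we can
fix an integer $a$ so large that there are nonzero elements $v\in R_a$ and
$v_i\in R_{a-\deg u_i}$. Then the graded submodules
$$\bigoplus_{i=1}^r Rv_iu_i\subseteq M\qquad\mbox{and}\qquad Rv\subseteq R$$
are isomorphic to $R(-a)^{\oplus r}$ and $R(-a)$, and both quotients are
torsion. Applying the claim to each, we get, uniformly on $[0,\infty)$,
\[
f_n(M)=r\,f_n(R(-a))+O(1/q)=r\,f_n(R)+O(1/q).\qedhere
\]
\end{proof}

\section{Examples}

We end with two examples which show the limits of the statements above.

\begin{ex}\label{ex1}
Let $R=k[X_1,\ldots,X_d]$ have the standard grading and let
$I=(X_1,\ldots,X_d)$. The ideal $I^{[q]}$ is zero in degrees less than $q$. So
at $x=1/p$, for $n\geq 1$,
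$$g_n(R)(x)=\frac{1}{(d-1)!}\prod_{i=1}^{d-1}\Big(x+\frac{i}{q}\Big)
\geq f_{R,I}(x)+\frac{x^{d-2}}{(d-1)!}\cdot\frac1q.$$
Thus the rate in Corollary~\ref{c1} is the best possible in every dimension
$d\geq 2$.
\end{ex}

\begin{ex}
The hypothesis $d\geq 2$ entered the proof only through Lemma~\ref{l1}(2), and
it is necessary. For $R=k[X]$ and $I=(X)$, every $f_n(R)$ is the
characteristic function of $[0,1)$. The continuous functions $g_n(R)$ tend to
this function pointwise, and so they do not converge uniformly. In particular
the uniform convergence of $\{g_n\}_n$ is not a formal consequence of that of
$\{f_n\}_n$, which is why the shift $M(1)$ appears in (\ref{e2}).
\end{ex}

\end{document}
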